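# Moduli of algebraic structures are affine: a proof without free resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yalin proved that mapping spaces between algebras over a monad, with levelwise perfect target, are affine stacks in any homotopical algebraic geometry context. His proof decomposes the source into free algebras. We give a three-step proof that leaves the source alone. The functor of points preserves homotopy limits and is generated by a small diagram of points, so Yoneda's lemma represents it by the homotopy limit of that diagram. The proof uses only basic model category theory and removes two hypotheses. For properads we also identify the tangent complex at every point by a direct calculation.

## 1. The theorem

Fix a HAG context in the sense of Toën–Vezzosi [TV2]. Let $\mathcal C$ be its combinatorial symmetric monoidal model category, and $\mathsf{Comm}$ the combinatorial model category of commutative monoids in $\mathcal C$. We write $(-)^c$ and $(-)^f$ for functorial cofibrant and fibrant replacements, and $\operatorname{Map}$ for homotopy mapping spaces. "Small" refers to the smaller of the two fixed universes.

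A *prestack* is a functor $\mathsf{Comm}\to\mathsf{sSet}$ that preserves weak equivalences. It is *affine*, or representable, if it is weakly equivalent to $\mathbb R\mathrm{Spec}\,R=\operatorname{Map}(R,-)$ for some $R$. Affine prestacks are stacks because the topology is subcanonical [TV2, Cor. 1.3.2.5]. An object $P\in\mathcal C$ is *perfect* if it is dualizable in $\operatorname{Ho}(\mathcal C)$. Its dual is denoted $P^\vee$.

The data are those of [Y, §4.2].

- A small category $I$ and a monad $T$ on $\mathcal C^I$ that preserves sufficiently filtered colimits. The category $\mathsf{Alg}$ of $T$-algebras is assumed to carry the transferred model structure, so the evaluations $\mathrm{ev}_i:\mathsf{Alg}\to\mathcal C$ define its weak equivalences and fibrations. It is locally presentable [AR, 2.78], hence combinatorial.
- A cofibrant $T$-algebra $X$.
- A $T$-algebra $Y$ with its scalar extension functor $Y\otimes-:\mathsf{Comm}\to\mathsf{Alg}$, where $(Y\otimes A)(i)=Y(i)\otimes A$.

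Scalar extension is needed to state the theorem. In [Y] it comes from monads $T_A$ on $A$-modules with $T_A(M\otimes A)=TM\otimes A$. We use only that it is a functor with the stated underlying diagram. Put

$$F(A)=F_X(A)=\operatorname{Map}_{\mathsf{Alg}}(X,\,Y\otimes A^c).$$

Yalin uses a cofibrant-fibrant replacement of $A$. By (B3) below, this gives the same prestack.

**Theorem A.** *Suppose that every $Y(i)$ is perfect.*

*(a) $F$ is an affine stack.*

*(b) If $X\simeq\operatorname{hocolim}_\alpha TM_\alpha$ with each $M_\alpha\in\mathcal C^I$ cofibrant, then*

$$F\simeq\operatorname*{holim}_\alpha\int_k\mathbb R\mathrm{Spec}\,\mathrm{Sym}\big(M_\alpha(k)\otimes^{\mathbb L}Y(k)^\vee\big)\simeq\mathbb R\mathrm{Spec}\Big(\operatorname*{hocolim}_\alpha\int^k\mathrm{Sym}\big(M_\alpha(k)\otimes^{\mathbb L}Y(k)^\vee\big)\Big),$$

*where the integrals are the homotopy end and coend over $I$.*

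This contains the main result of [Y]: part (a) is its Theorem 0.6, and (a) with (b) is its Theorem 4.14. It also contains the variant in Theorems 0.7 and 4.18, since dualizable objects are perfect when all objects are cofibrant. The properadic form, Theorem 4.1 of [Y], includes the tangent complex and is proved in §5.

### Previous proofs

Two methods are known for results of this kind.

The first reduces to free algebras. Muro [Mu, Thm. 5.19] used it for non-symmetric operads acting on a perfect module, extending work of Toën and Vezzosi [TV2, §2.2.6.2]. Yalin's proof, the only one we know for general monads, follows this method. It writes $X$ as a homotopy colimit of free algebras (Lemma 4.10 of [Y], stated without proof), constructs special simplicial resolutions (Lemma 4.15), and identifies an end with a homotopy end (Lemma 4.16). It then reassembles the affine pieces.

The second method is the Quillen adjunction defining derived representation schemes [BKR, BFPRW], used recently in [Li]. It is short, but it needs $Y\otimes-$ to be a strict right adjoint. That holds for finite-dimensional coefficients over a field and fails for general perfect objects.

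### What is new

Our proof of (a), in §3, needs no presentation of $X$, no free algebras, no ends, and no reassembly of affine stacks. It drops two hypotheses of [Y]: that the tensor product preserves fibrations, and that $Y$ takes values in fibrations between fibrant objects. Over a field, the remaining perfectness hypothesis is necessary (§6).

The underlying principle, that a limit-preserving functor subject to a size condition is representable, is Freyd's. Its $\infty$-categorical form is [Lu, Prop. 5.5.2.7]. We do not invoke either result. Our contribution is to apply the principle to $F$ and to prove what is needed directly. The diagram in Step 2 is Dugger's canonical homotopy colimit [D2, Prop. 2.9], and we include its proof too.

## 2. Background

We use the following standard facts. No result of [Y] is used.

**(B1) Homotopy limits** [Hir, Chs. 18–19]. Call a functor between model categories *continuous* if it preserves weak equivalences and homotopy limit cones on small diagrams. The functors $\operatorname{Map}(K,-)$ and the right derived functors of right Quillen functors are continuous. Continuity is preserved by composition and by natural weak equivalence.

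**(B2) Small object argument** [D1, Prop. 2.3(i)]. In a combinatorial model category, $(-)^c$ and $(-)^f$ can be chosen to preserve sufficiently filtered colimits. We choose them so.

**(B3) Flatness.** By the axioms of a HAG context [TV2, Assumptions 1.1.0.3 and 1.1.0.4], tensoring with a cofibrant object, or with a cofibrant commutative monoid, preserves weak equivalences. Hence $P\otimes A^c\simeq P\otimes^{\mathbb L}A$, naturally in $P\in\mathcal C$ and $A\in\mathsf{Comm}$.

**(B4) Duality** [LMS, III.1]. For perfect $P$, evaluation gives a weak equivalence

$$P\otimes^{\mathbb L}N\simeq\mathbb R\underline{\operatorname{Hom}}(P^\vee,N),$$

natural in $P$ and $N$. Explicitly, take $P^\vee=\underline{\operatorname{Hom}}(P^c,\mathbf 1^f)^c$ and the map $P^c\otimes N^c\to\underline{\operatorname{Hom}}(P^\vee,(\mathbf 1^f\otimes N^c)^f)$ adjoint to evaluation.

**(B5) Derived Yoneda lemma** [TV1, §4.2]. For a prestack $H$ there is a natural equivalence $\operatorname{Map}(\mathbb R\mathrm{Spec}\,R,H)\simeq H(R)$.

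We work with all functors $\mathsf{Comm}\to\mathsf{sSet}$ and their objectwise weak equivalences. We write $[-,-]$ for morphisms in the resulting homotopy category.

## 3. Proof of Theorem A(a)

### Step 1. $F$ is continuous

The forgetful functor $U:\mathsf{Comm}\to\mathcal C$ and the functors $\mathrm{ev}_i$ are right Quillen and preserve all weak equivalences, so they are continuous. Put $G(A)=Y\otimes A^c$. By (B3) and (B4),

$$\mathrm{ev}_i\,G(A)\simeq\mathbb R\underline{\operatorname{Hom}}\big(Y(i)^\vee,UA\big),$$

so each $\mathrm{ev}_i\,G$ is continuous.

The functors $\mathrm{ev}_i$ jointly detect weak equivalences. They therefore detect homotopy limit cones: apply them to the comparison map from the vertex of a cone to the homotopy limit. Thus $G$ is continuous, and so is $F=\operatorname{Map}(X,G(-))$.

### Step 2. $F$ is generated by a small diagram of points

Write $h^B=\operatorname{Hom}_{\mathsf{Comm}}(B,-)$, regarded as a functor to discrete simplicial sets. We construct a small category $J$ and a diagram $j\mapsto B_j$ on $J^{\mathrm{op}}$ such that

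$$F\simeq\operatorname*{hocolim}_{j\in J}h^{B_j}.\tag{1}$$

Use the usual model for the mapping space,

$$F(A)=\operatorname{Hom}_{\mathsf{Alg}}\big(X^\bullet,(Y\otimes A^c)^f\big),$$

where $X^\bullet$ is a cosimplicial frame on $X$. For a large regular cardinal $\kappa$, every functor in this formula preserves $\kappa$-filtered colimits:

- the replacements do so by (B2);
- $Y\otimes-$ does so because these colimits in $\mathsf{Comm}$ and $\mathsf{Alg}$ are computed in $\mathcal C$;
- $\operatorname{Hom}(X^\bullet,-)$ does so once all the $X^n$ are $\kappa$-presentable.

Enlarge $\kappa$ so that $\mathsf{Comm}$ is locally $\kappa$-presentable, and let $\mathcal B$ be a small skeleton of its $\kappa$-presentable objects. Let $J$ be the small category whose objects are the maps

$$j:\Delta^{n_j}\times h^{B_j}\to F,\qquad B_j\in\mathcal B,$$

and whose morphisms are the maps over $F$. Thus an object of $J$ is a simplex of $F(B)$ for some $B\in\mathcal B$. Consider the tautological map from the Bousfield–Kan homotopy colimit,

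$$\varepsilon:\operatorname*{hocolim}_{j\in J}\big(\Delta^{n_j}\times h^{B_j}\big)\longrightarrow F.$$

At $A\in\mathcal B$, its source is by definition the diagonal of the bisimplicial set whose $m$-th row is

$$\coprod_{y\in F(A)_m}\operatorname{Nerve}(y\downarrow J).$$

Each category $y\downarrow J$ has an initial object, so this row is weakly equivalent to the set $F(A)_m$. Taking diagonals shows that $\varepsilon_A$ is a weak equivalence.

Every commutative monoid is a $\kappa$-filtered colimit of objects of $\mathcal B$, and both sides of $\varepsilon$ preserve such colimits. Weak equivalences of simplicial sets are closed under filtered colimits. Hence $\varepsilon$ is a weak equivalence everywhere. Collapsing the contractible factors $\Delta^{n_j}$ gives (1).

### Step 3. Apply Yoneda's lemma

Define

$$R=\operatorname*{holim}_{j\in J^{\mathrm{op}}}B_j\quad\text{in }\mathsf{Comm}.$$

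For every continuous prestack $H$ there are bijections, natural in $H$,

$$[F,H]\;\cong\;\pi_0\operatorname*{holim}_{j}H(B_j)\;\cong\;\pi_0H(R)\;\cong\;[\mathbb R\mathrm{Spec}\,R,H].$$

The first follows from (1) and the ordinary Yoneda identity $\operatorname{Map}(h^B,H)\simeq H(B)$. The second is the continuity of $H$. The third is (B5).

Both $F$ and $\mathbb R\mathrm{Spec}\,R$ are continuous, by Step 1 and (B1). So they are two objects corepresenting the same functor on the full subcategory of continuous prestacks in the homotopy category. By the ordinary Yoneda lemma, they are isomorphic. ∎

## 4. Proof of Theorem A(b)

Let $M\in\mathcal C^I$ be cofibrant. It is the homotopy colimit of its bar construction

$$[n]\longmapsto\coprod_{k_0\to\dots\to k_n}I(k_n,-)\cdot M(k_0),$$

because the augmentation to $M$ has an extra degeneracy after evaluation at any object of $I$. The functor $K\mapsto I(l,-)\cdot K$ is left adjoint to evaluation at $l$. Hence

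$$F_{TM}(A)\simeq\operatorname{Map}_{\mathcal C^I}(M,Y\otimes A^c)\simeq\operatorname*{holim}_{[n]\in\Delta}\prod_{k_0\to\dots\to k_n}\operatorname{Map}_{\mathcal C}\big(M(k_0),Y(k_n)\otimes^{\mathbb L}A\big).$$

The right side is the Bousfield–Kan formula for the homotopy end. By (B4) and adjunction,

$$\operatorname{Map}_{\mathcal C}\big(M(k),Y(l)\otimes^{\mathbb L}A\big)\simeq\operatorname{Map}_{\mathsf{Comm}}\big(\mathrm{Sym}(M(k)\otimes^{\mathbb L}Y(l)^\vee),A\big),$$

naturally in $k$, $l$ and $A$. Since $F_X\simeq\operatorname{holim}_\alpha F_{TM_\alpha}$, the first formula follows.

The functor $\mathbb R\mathrm{Spec}$ is homotopically fully faithful by (B5). As in [Y], this is what defines the diagram in $\alpha$ in the second formula. That formula follows because $\mathbb R\mathrm{Spec}$ turns homotopy colimits into homotopy limits. ∎

## 5. Properads and the tangent complex

Let $\mathbb K$ be a field of characteristic zero, and work with unbounded cochain complexes. Let $\mathcal O$ be a coloured dg operad. Its algebras form a model category whose weak equivalences and fibrations are the componentwise quasi-isomorphisms and surjections [Hin]. Properads are an example: the colours are the pairs $(m,n)$, and the operations are generated by permutations, units and compositions. Operads and props are examples too.

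For a morphism $\varphi:X\to Z$ of $\mathcal O$-algebras, let $\operatorname{Der}_\varphi(X,Z)$ be the complex of families of linear maps $X_c\to Z_c$ satisfying the Leibniz rule along $\varphi$ for every operation.

**Theorem B.** *Let $X$ be a cofibrant $\mathcal O$-algebra, and let $Y$ be an $\mathcal O$-algebra each of whose components has finite total dimension. Put $F(A)=\operatorname{Map}(X,Y\otimes A)$ for cdgas $A$.*

1. *$F$ is an affine stack in complicial algebraic geometry.*
2. *If $X$ lies in degrees $\le0$ and $Y$ in degrees $\ge0$, then the restriction of $F$ to cdgas in degrees $\le0$ is an affine derived scheme.*
3. *For every cdga $A$ and every point $\varphi:X\to Y\otimes A$, the tangent complex is the dg $A$-module*
$$\mathbb T_{F,\varphi}\cong\operatorname{Der}_\varphi(X,Y\otimes A).$$

For properads this gives [Y, Thm. 4.1 and Cor. 0.8]. Part 1 is a case of Theorem A. To read off parts 2 and 3 we write down the ring, using the method of [BKR].

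*Proof.* Let $S=\mathrm{Sym}\big(\bigoplus_cY_c^*\otimes X_c\big)$. Graded algebra maps $S\to A$ correspond to families of degree-zero linear maps $X_c\to Y_c\otimes A$, and dg maps correspond to chain maps. Let $u:X\to Y\otimes S$ correspond to the identity.

Let $R$ be the quotient of $S$ by the ideal generated by the coordinates, in bases of the $Y_c$, of all the elements

$$u\big(\mu(x_1,\dots,x_r)\big)-\mu(ux_1,\dots,ux_r),\qquad\mu\in\mathcal O,\quad r\ge0.$$

This expression is a chain map in $\mu\otimes x_1\otimes\dots\otimes x_r$, so the ideal is a dg ideal. By construction, $x\mapsto(1\otimes x)u$ is a natural bijection

$$\operatorname{Hom}(R,A)\cong\operatorname{Hom}_{\mathcal O}(X,Y\otimes A).\tag{2}$$

It holds both with differentials and with all differentials forgotten.

*Part 1.* The functor $Y\otimes-$ preserves surjective quasi-isomorphisms and $X$ is cofibrant. By (2), $R$ is cofibrant.

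Let $\Omega_\bullet$ be the polynomial forms on simplices. The maps $\mathbb K\to\Omega_n$ are quasi-isomorphisms, and the restrictions $\Omega_n\to\Omega(\partial\Delta^n)$ are surjective [BG]. Since tensoring over $\mathbb K$ is exact, $-\otimes\Omega_\bullet$ gives simplicial resolutions of both cdgas and $\mathcal O$-algebras. Substituting $A\otimes\Omega_\bullet$ in (2) gives $F\simeq\mathbb R\mathrm{Spec}\,R$.

*Part 2.* The generators of $R$ now have degrees $\le0$. The inclusion of cdgas in degrees $\le0$ into all cdgas is left Quillen. Its right adjoint $\tau^{\le0}$ fixes such cdgas. So for $A$ in degrees $\le0$, the space $\operatorname{Map}(R,A)$ is the same in both categories.

*Part 3.* Let $x:R\to A$ correspond to $\varphi$. Since $R$ is cofibrant, the cotangent complex at $x$ is $\Omega^1_R\otimes_RA$. Its dual is $\mathbb T_{F,\varphi}=\operatorname{Der}_x(R,A)$. Consider the $A$-linear chain map

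$$\operatorname{Der}_x(R,A)\longrightarrow\operatorname{Der}_\varphi(X,Y\otimes A),\qquad\theta\longmapsto(1\otimes\theta)u.$$

To see that it is bijective in degree $n$, forget differentials and let $A'=A\oplus\epsilon A$, with $\epsilon^2=0$ and $|\epsilon|=-n$. Degree-$n$ derivations on the left are the lifts $x+\epsilon\theta:R\to A'$ of $x$. Those on the right are the lifts $X\to Y\otimes A'$ of $\varphi$. The two sets correspond under (2). ∎

Now let $X=\Omega C$ be a cofibrant cobar construction on a dg coproperad, and let $Y=Q$ be a properad as in Theorem B. We recall two facts from [MV], valid for any dg properad $Z$. Morphisms $\Omega C\to Z$ are the Maurer–Cartan elements of the convolution Lie algebra $\operatorname{Hom}_\Sigma(\overline C,Z)$. Restriction to generators identifies $\operatorname{Der}_\varphi(\Omega C,Z)[-1]$ with the twisted complex $\operatorname{Hom}_\Sigma(\overline C,Z)^\varphi$. Part 3 therefore reads

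$$\mathbb T_{F,\varphi}[-1]\cong\operatorname{Hom}_\Sigma(\overline C,Q\otimes A)^\varphi.\tag{3}$$

Suppose that $\varphi$ is defined over $\mathbb K$ and that $A$ is perfect. Then the right side is quasi-isomorphic to $\operatorname{Hom}_\Sigma(\overline C,Q)^\varphi\otimes A$. Indeed, both expressions are dg functors of the complex $A$, they agree on finite-dimensional complexes, and $A$ is homotopy equivalent to such a complex.

In [Y], the comparison of cohomology groups is proved in negative tangent degrees for perfect $A$ (Theorem 0.10). It is proved in all degrees at $\mathbb K$-points under finiteness conditions on $C$ (Theorem 0.14(2)). Formula (3) gives both without those restrictions, and without the theorems of Berglund and Lazarev used there.

## 6. Two complements

Neither statement is needed above.

**Proposition C (perfectness is necessary).** *In the setting of §1, let $\mathcal C$ be the category of complexes over $\mathbb K$. If $F_X$ is affine for every cofibrant $X$, then every $Y(i)$ is perfect.*

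*Proof.* Take $X=T(I(i,-)\cdot\mathbb K)$, so that $\pi_0F_X(A)=H^0(Y(i)\otimes A)$. Since $F_X$ is affine, this functor preserves products.

Let $(e_s)$ be a homogeneous basis of $V=H^*Y(i)$, and let $A_s$ be the free cdga on a cocycle $a_s$ of degree $-|e_s|$. The family $(e_s\otimes a_s)_s$ must come from an element of $V\otimes\prod_sA_s$. Such an element involves only finitely many $e_s$. So $V$ is finite-dimensional. ∎

For completeness we also give the Maurer–Cartan description of the mapping space [Y, Thm. 0.1]. The argument is a shortened form of Yalin's. We make explicit the usual assumption that $C$ is *conilpotent*, which holds for bar constructions and Koszul duals. It provides an exhaustive filtration $0=C_0\subset C_1\subset\cdots$ of $\overline C$ by dg $\Sigma$-bimodules such that the infinitesimal coproduct of an element of $C_k$ involves only elements of $C_{k-1}$.

**Proposition D.** *Let $C$ be conilpotent, with $\Omega C$ cofibrant and each $\overline C(m,n)$ finite-dimensional. For any dg properad $Q$, the dg Lie algebra $\mathfrak g=\operatorname{Hom}_\Sigma(\overline C,Q)$ is complete, and*

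$$\mathrm{MC}(\mathfrak g\,\widehat\otimes\,\Omega_\bullet)\cong\operatorname{Hom}(\Omega C,Q\otimes\Omega_\bullet)=\operatorname{Map}(\Omega C,Q).$$

*Proof.* By induction on $k$, every element of $C_k$ lies in a finite-dimensional dg sub-bimodule closed under the infinitesimal coproduct. Since $\overline C$ has countable dimension, it is the union of a chain $0=E_1\subset E_2\subset\cdots$ of such sub-bimodules.

Filter $\mathfrak g$ by the kernels of the restrictions $\mathfrak g\to\operatorname{Hom}_\Sigma(E_r,Q)$. These maps are surjective by Maschke's theorem. Their targets are nilpotent dg Lie algebras, because each $E_r$ lies in some $C_k$, and their inverse limit is $\mathfrak g$. Since $E_r$ is finite-dimensional,

$$\mathfrak g\,\widehat\otimes\,\Omega_\bullet=\lim_r\operatorname{Hom}_\Sigma(E_r,Q\otimes\Omega_\bullet)=\operatorname{Hom}_\Sigma(\overline C,Q\otimes\Omega_\bullet).$$

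The brackets agree because convolution is $\Omega_\bullet$-bilinear. Now take Maurer–Cartan elements. ∎
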